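\documentclass[10pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\m}{\Lambda}
\newcommand{\s}{\hfill\blacksquare}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Black products of $d$-Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\it Key words and phrases.} $d$-Koszul algebra, generalized $d$-Koszul module, Manin product, AS-Gorenstein algebra.}

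\begin{abstract}
We prove that Manin's black product of any two $d$-Koszul algebras is $d$-Koszul. For $d>2$ this was known only under a distributivity hypothesis. The result extends to generalized $d$-Koszul modules with relations in a single degree.
\end{abstract}

\maketitle

\section*{\bf Introduction}

By the work of J. Backelin and R. Fr\"oberg \cite{BF}, Koszul algebras are closed under Veronese subalgebras and Segre products, and so, by duality, under the black product of Yu. Manin \cite{M}. It is natural to ask how much of this survives for the $d$-Koszul algebras of R. Berger \cite{B} and E. L. Green et al. \cite{GMMZ}. The Veronese theorem has its counterpart in the Koszulity of the even Ext-algebra \cite{GMMZ} and of the odd Ext-module \cite{BYZ}. Both Manin products were defined for relations of degree $d$ in \cite{BDW}, and R. Berger and N. Marconnet \cite{BM} showed that the Segre (or white) product does not preserve $d$-Koszulity.

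\vskip5pt

The black product of $\m=T(V)/(R)$ and $\m'=T(V')/(R')$ is
$$\m\bullet\m'=T(V\otimes V')/(R\otimes R').$$
Proposition 2.8 of \cite{BM} states that it is $d$-Koszul if $\m$ and $\m'$ are $d$-Koszul and {\it distributive}; see also \cite{V}. Distributivity means that the subspaces $V^{\otimes i}\otimes R\otimes V^{\otimes j}$ generate a distributive lattice in each degree. For $d=2$ it is equivalent to Koszulity. For $d>2$, B. Kriegk and M. Van den Bergh \cite{KV} verified it for several families, but reported that they knew neither a homological criterion for it nor whether it follows from $d$-Koszulity. This left open the problem: is the black product of two arbitrary $d$-Koszul algebras $d$-Koszul?

\vskip5pt

We solve this problem using a relaxation resembling that of N. Bian, Y. Ye and P. Zhang \cite{BYZ}. They allow each odd term of a resolution to be generated anywhere in a block of $d-1$ consecutive degrees. The resulting generalized $d$-Koszul modules, unlike the $d$-Koszul ones, are stable under taking the radical. We relax the position of a relation inside a tensor power in a similar way, recording only that it lies in a block of $d-1$ consecutive positions. Such conditions can be controlled by $d$-Koszulity alone (Theorem \ref{blocks}). The main new step is that they are fine enough to filter the black product (Lemma \ref{partition}). To organize the argument we use modules over a poset, following \cite{PP} and \cite{KV}.

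\vskip5pt

A module has {\it type $a$} if it is generated in degree $0$ with all relations in degree $a$. The black product of two such modules is defined in 1.2.

\vskip5pt

\noindent {\bf Main Theorem.} {\it Let $\m$ and $\m'$ be $d$-Koszul algebras.

$(i)$ \ The algebra $\m\bullet\m'$ is $d$-Koszul.

$(ii)$ \ Let $M$ and $M'$ be generalized $d$-Koszul modules over $\m$ and $\m'$, of the same type $a$. Then $M\bullet M'$ is a generalized $d$-Koszul module of type $a$, and
$$\Ext^i_{\m\bullet\m'}(M\bullet M', \m_0\otimes\m'_0)\cong \Ext^i_\m(M,\m_0)\otimes \Ext^i_{\m'}(M',\m'_0), \ \ \forall \ i\ge 0.$$}

The algebras need not be local, and the field is arbitrary. Taking $a=1$ shows that a black product of $d$-Koszul modules is $d$-Koszul. We also obtain a way of producing AS-Gorenstein algebras.

\vskip5pt

\noindent {\bf Corollary.} {\it Let $\m$ and $\m'$ be connected $d$-Koszul algebras which are AS-Gorenstein of the same finite global dimension $D$. Then $\m\bullet\m'$ is $d$-Koszul and AS-Gorenstein of global dimension $D$.}

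\section{\bf Preliminaries}

This section sets up the Koszul complex of a module of type $a$. Background can be found in \cite{B}, \cite{GMMZ} and \cite{BYZ}.

\subsection{} Fix a field $k$ and an integer $d\ge 2$. An algebra $\m=\bigoplus_{i\ge 0}\m_i$ is always assumed to have $\m_0=k^r$ for some $r\ge 1$, and to be generated over $\m_0$ by the finite-dimensional bimodule $V=\m_1$. It is {\it connected} if $r=1$. Put $J=\bigoplus_{i\ge 1}\m_i$. Modules are graded right modules, and $M[n]_i=M_{i-n}$.

The symbol $\otimes$ denotes the tensor product over $k$. Tensor products over $\m_0$ are written by juxtaposition, as in $XV^j$ or $X\m$; they are exact, since $\m_0$ is semisimple. All intervals are intervals of integers.

We call $\m$ {\it $d$-homogeneous} if $\m=T_{\m_0}(V)/(R)$ for a sub-bimodule $R\subseteq V^d$. In this case $\m_j=V^j$ for $j<d$. For two such algebras, $\m\bullet\m'$ is the $d$-homogeneous algebra over $\m_0\otimes\m'_0$ with generators $V\otimes V'$ and relations $R\otimes R'$. Here $(V\otimes V')^j$ is identified with $V^j\otimes V'^j$.

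\subsection{} For $1\le a\le d-1$ and $n\ge 0$, put
$$\delta_a(2n)=nd, \quad \delta_a(2n+1)=nd+a,$$
$$\Delta(2n)=\{nd\}, \quad \Delta(2n+1)=[nd+1, \ nd+d-1].$$

\begin{definition}[\cite{GMMZ}, \cite{BYZ}]
Let $M$ have a minimal graded projective resolution with finitely generated terms $Q^i$. Then $M$ is $d$-Koszul if every $Q^i$ is generated in degree $\delta_1(i)$. It is generalized $d$-Koszul if every $Q^i$ is generated in degrees belonging to $\Delta(i)$. The algebra $\m$ is $d$-Koszul if the module $\m_0$ is.
\end{definition}

A $d$-Koszul algebra is $d$-homogeneous, and from now on all algebras are $d$-homogeneous. A module $M$ has {\it type $a$}, where $1\le a\le d-1$, if
$$M=\Coker(K\m\to X\m)$$
for a finite-dimensional $\m_0$-module $X$ in degree $0$ and a $\m_0$-submodule $K\subseteq XV^a$. The pair $(X,K)$ is determined by $M$. If $M'$ is a $\m'$-module of type $a$ given by $(X',K')$, let $M\bullet M'$ be the $\m\bullet\m'$-module of type $a$ given by $(X\otimes X', K\otimes K')$.

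The module $J[-1]$ has type $d-1$, with $(X,K)=(V,R)$. If $\m$ is $d$-Koszul, then $J[-1]$ is generalized $d$-Koszul, because $\delta_1(i+1)-1=\delta_{d-1}(i)$. For the black product, the corresponding module is $J[-1]\bullet J'[-1]$.

\subsection{} Let $M$ have type $a$, and let $n\ge a$. Put $m=\max\{0, n-d+1\}$, and consider the subspaces of $XV^n$
$$R_0=KV^{n-a}, \qquad R_p=XV^{p-1}RV^{n-p-d+1} \quad (1\le p\le m).$$
For $U\subseteq [0,m]$ put $R_U=\bigcap_{p\in U}R_p$, with $R_\emptyset=XV^n$. Define $e:\Z\to\Z$ by
$$e(p)=p+a \ \ (p\le 0), \qquad e(p)=p+d-1 \ \ (p\ge 1).$$
This function is strictly increasing, and $e(p)>p$. The last factor $V$ involved in $R_p$ is the $e(p)$-th one. Thus, for $p<q$, the subspaces $R_p$ and $R_q$ involve a common factor exactly when $q\le e(p)$.

We say that $M$ satisfies the {\it overlap condition} if, for every $n\ge a$,
$$R_p\cap R_q\subseteq R_l \quad \text{whenever} \quad 0\le p<l<q\le \min\{m, e(p)\}.$$
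For $M=J[-1]$ this is Berger's extra condition, in the form used in \cite{KV}.

Write $\delta=\delta_a$. Put $W_0=X$, and for $n\ge a$ put $W_n=R_{[0,m]}\subseteq XV^n$. The {\it Koszul complex} $\K(M)$ has terms $W_{\delta(i)}\m$ for $i\ge 0$. Its differential $\partial_i$ is induced by $W_{\delta(i)}\subseteq W_{\delta(i-1)}V^{\delta(i)-\delta(i-1)}$. It is a complex since $W_{\delta(i+2)}\subseteq W_{\delta(i)}R$, and $H_0(\K(M))=M$. We call a complex {\it acyclic} if its homology vanishes in all positive homological degrees.

It is convenient to put $p_0=-1$, $p_1=0$, and $p_{i+2}=\delta(i)+1$ for $i\ge 0$. These numbers increase strictly. For $i\ge 1$ we have $e(p_i)=\delta(i)$, and
$$R_{[0,p_i]}=W_{\delta(i)}V^{n-\delta(i)} \quad \text{if } \delta(i)\le n.$$

The next lemma adapts to modules the argument of \cite{BM}, Theorem 2.4 and Lemma 2.5.

\begin{lemma}\label{overlap}
Let $\m$ be $d$-Koszul, and let $M$ be generalized $d$-Koszul of type $a$. Then $M$ satisfies the overlap condition, and $\K(M)$ is acyclic.
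\end{lemma}

\noindent{\bf Proof.} \ The kernel of $K\m\to X\m$ is generated in degree $d$. Let $1\le q\le a$. In degree $n=q+d-1$ we have $n-a<d$, so this kernel is $R_0\cap(R_1+\cdots+R_q)$. Hence this intersection lies in $R_1$. Apply the same argument to $J[-1]$, and add free tensor factors on both sides. We obtain, in every degree,
$$R_p\cap(R_{p+1}+\cdots+R_q)\subseteq R_{p+1} \quad \text{for } 0\le p<q\le \min\{m,e(p)\}.$$
As $e$ is increasing, this can be iterated to give
\begin{equation}\label{local}
R_p\cap(R_l+\cdots+R_q)\subseteq R_{[p,l]} \quad \text{for } 0\le p<l\le q\le \min\{m,e(p)\}.
\end{equation}
The case $l=q$ is the overlap condition.

Let $i\ge 1$, and suppose that $H_j(\K(M))=0$ for $0<j<i$. Each $\partial_j$ is injective on $W_{\delta(j)}$, which lies in a single degree. So the terms up to $W_{\delta(i)}\m$ begin a minimal resolution of $M$, and $\Ker\partial_i$ is generated in degrees $n\in\Delta(i+1)$. For such $n$ we have $0<n-\delta(i)<d$, and therefore
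$$(\Ker\partial_i)_n\subseteq R_{[0,p_i]}\cap(R_{p_{i+1}}+\cdots+R_{n-d+1}).$$
If the sum is empty, there is nothing to prove. Otherwise, since $n-d+1\le\delta(i)=e(p_i)$, the inclusion (\ref{local}) shows that
$$(\Ker\partial_i)_n\subseteq R_{[0,p_{i+1}]}=W_{\delta(i+1)}V^{n-\delta(i+1)}.$$
The right side is in the image of $\partial_{i+1}$. Hence $H_i(\K(M))=0$. $\s$

\section{\bf Acyclic families}

\subsection{} Let $\mathcal P$ be a finite poset. A {\it $\mathcal P$-module} is a covariant functor from $\mathcal P$ to finite-dimensional vector spaces.

Suppose $\Y\subseteq\mathcal P$ is the intersection of an upward closed set and a downward closed set. Let $k\Y$ be the module with value $k$ on $\Y$ and $0$ elsewhere, with identity maps between the nonzero values. A subset that is upward closed in $\Y$ defines a submodule of $k\Y$, and its complement defines the quotient. The indecomposable projective modules are $P_x=k\{y: y\ge x\}$.

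\begin{definition}
A set $T\subseteq\Z$ is closed if the conditions $p,q\in T$ and $p<l<q\le e(p)$ imply $l\in T$. Equivalently, any two successive elements $p<q$ of $T$ satisfy $q=p+1$ or $q>e(p)$.
\end{definition}

Intervals are closed, and so are intersections of closed sets. We will use the following immediate consequence of the definition:
\begin{equation}\label{gap}
\text{if $T$ is closed, $c\in T$ and $c-1\notin T$, then no $p\in T$ has $p<c\le e(p)$.}
\end{equation}

Fix a module $M$ of type $a$ satisfying the overlap condition, and fix $n\ge a$. Let $\G$ be the set of closed subsets of $[0,m]$, ordered by inclusion. The smallest closed set $\overline U$ containing $U\subseteq[0,m]$ arises by repeatedly adjoining elements $l$ as in the definition. Hence $R_{\overline U}=R_U$.

Let $F$ be the tensor product over $\G$ with the contravariant functor $T\mapsto R_T$. This is a right exact functor from $\G$-modules to vector spaces. It sends $P_T$ to $R_T$, and inclusions $P_T\subseteq P_S$ to the inclusions $R_T\subseteq R_S$. We call a $\G$-module $Y$ {\it acyclic} if $L_iF(Y)=0$ for all $i>0$.

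For $O,Z\subseteq[0,m]$, let $C(O,Z)$ be the complex with terms
$$C(O,Z)_i=\bigoplus_{U\subseteq Z, \ |U|=i}R_{O\cup U},$$
whose differential is the usual alternating sum of inclusions. Then
\begin{equation}\label{cech}
L_iF\big(k\{T\in\G: O\subseteq T, \ T\cap Z=\emptyset\}\big)=H_i(C(O,Z)).
\end{equation}
Indeed, replace each $R_{O\cup U}$ by $P_{\overline{O\cup U}}$. At $T\in\G$ the resulting complex is zero unless $O\subseteq T$. In that case it is the chain complex of all subsets of $T\cap Z$, which is exact unless $T\cap Z=\emptyset$. So it is a projective resolution of the module in (\ref{cech}).

Put $C_M(n)=C(\emptyset,[0,m])$. Let $C_\m(n)$ be the analogous complex formed from the subspaces $V^{p-1}RV^{n-p-d+1}$ of $V^n$, for $1\le p\le n-d+1$. Then $H_0(C_M(n))=M_n$ and $H_0(C_\m(n))=\m_n$. For $n<d$ the complex $C_\m(n)$ has only one term, and for $n\ge d$ we have $C_\m(n)=C_{J[-1]}(n-1)$.

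\subsection{} These complexes detect Koszulity. For connected algebras the criterion is due to Kriegk and Van den Bergh \cite{KV}. We need it for modules, and we follow their method.

\begin{proposition}\label{criterion}
$(i)$ \ Let $M$ be of type $a$ and satisfy the overlap condition, and let $n\ge a$. If $C_\m(j)$ is acyclic for all $j\le n$, then
$$H_i(C_M(n))\cong H_i(\K(M))_n, \ \ \forall \ i\ge 0.$$

$(ii)$ \ If $\m$ is $d$-Koszul and $M$ is generalized $d$-Koszul of type $a$, then all the complexes $C_\m(n)$ and $C_M(n)$ are acyclic.
\end{proposition}

\noindent{\bf Proof.} $(i)$ \ For $i\ge 0$ put
$$\Y_i=\{T\in\G: \ [0,p_i]\subseteq T\subseteq[0,\delta(i)]\}.$$
This family is empty if $\delta(i)>n$. Otherwise, by (\ref{cech}), the derived functors of $k\Y_i$ are computed by the complex $W_{\delta(i)}C_\m(n-\delta(i))$. Hence $k\Y_i$ is acyclic, and $F(k\Y_i)=W_{\delta(i)}\m_{n-\delta(i)}$.

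The inclusions $P_{[0,p_{i+1}]}\subseteq P_{[0,p_i]}$ induce maps $k\Y_{i+1}\to k\Y_i$, which $F$ sends to the differentials of $\K(M)$ in degree $n$. We claim that
$$\cdots\to k\Y_2\to k\Y_1\to k\Y_0\to k\{\emptyset\}\to 0$$
is exact. For $i\ge 1$ we have $\delta(i)=e(p_i)$, so every member of $\Y_i$ is an interval. Thus, for all $i\ge 0$,
$$\Y_i=\{[0,s]: \ p_i\le s<p_{i+2}, \ s\le m\}.$$
The empty set belongs only to $\Y_0$. Each nonempty interval $[0,s]$ belongs to exactly two consecutive families, and the map between them is the identity at $[0,s]$. This proves the claim.

A resolution by acyclic modules computes derived functors. So $H_i(\K(M))_n\cong L_iF(k\{\emptyset\})$, which equals $H_i(C_M(n))$ by (\ref{cech}).

\vskip5pt

$(ii)$ \ By Lemma \ref{overlap}, both $J[-1]$ and $M$ satisfy the overlap condition and have acyclic Koszul complexes. Apply $(i)$ to $J[-1]$. Induction on $n$ shows that every $C_\m(n)$ is acyclic. Now apply $(i)$ to $M$. $\s$

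\subsection{} We come to the families on which the proof of Main Theorem rests. For subsets $Z,B_1,\dots,B_s$ of $\Z$, put
$$\Y(Z;B_1,\dots,B_s)=\{T\in\G: \ T\cap Z=\emptyset, \ \ T\cap B_j\ne\emptyset \ \text{ for } 1\le j\le s\}.$$

\begin{definition}
The system $(Z;B_1,\dots,B_s)$ is admissible if $Z\cup\bigcup_{j\in S}B_j$ is closed for every $S\subseteq[1,s]$. The family $\Y(Z;B_1,\dots,B_s)$ is then called a block family.
\end{definition}

\begin{theorem}\label{blocks}
Let $\m$ be $d$-Koszul, and let $M$ be generalized $d$-Koszul of type $a$. Then $k\Y$ is acyclic for every block family $\Y$.
\end{theorem}

\noindent{\bf Proof.} \ We use induction on $s$. Let $s=0$, and split the closed set $Z\cap[0,m]$ into maximal intervals. Each interval starts after $e(p)$, where $p$ is the last element of the preceding one. So different intervals involve disjoint sets of tensor factors. Therefore $C(\emptyset,Z\cap[0,m])$ is a tensor product over $\m_0$ of complexes $C_\m(j)$, copies of $V$, and either $X$ or one complex $C_M(j)$. It is acyclic by Proposition \ref{criterion}$(ii)$ and the K\"unneth formula. By (\ref{cech}), $k\Y(Z)$ is acyclic.

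For $s\ge 1$ there is an exact sequence
$$0\to k\Y(Z;B_1,\dots,B_s)\to k\Y(Z;B_1,\dots,B_{s-1})\to k\Y(Z\cup B_s;B_1,\dots,B_{s-1})\to 0.$$
The last two systems are admissible, so their modules are acyclic by induction. The long exact sequence of derived functors completes the proof. $\s$

\vskip5pt

An exact sequence of this kind is used in \cite{KV} to prove that quadratic Koszul algebras are distributive. The following example shows how block families correspond to the modules of \cite{BYZ}.

\begin{example}\rm
Keep the hypotheses of Theorem \ref{blocks}, and let $d-1\le i\le n$. Put $B=[i-d+2,i]$ and $Z=\Z\setminus B$. Then $(Z;B)$ is admissible, and the sequence above gives
$$F(k\Y(Z;B))=\Ker(M_i\m_{n-i}\to M_n).$$
This is the degree $n$ part of the first syzygy of $M_{\ge i}$. By Theorem 2.6 of \cite{BYZ}, $M_{\ge i}[-i]$ is generalized $d$-Koszul. The $d-1$ elements of $B$ correspond to the $d-1$ degrees in which the relations of $M_{\ge i}$ may lie: $e(B)=i+\Delta(1)$.
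\end{example}

\section{\bf Proofs of Main Theorem and Corollary}

\subsection{} The black product is governed by the set
$$\D=\{(T,T')\in\G\times\G: \ T\cap T'=\emptyset\},$$
which is downward closed in $\G\times\G$. The following lemma is purely combinatorial.

\begin{lemma}\label{partition}
The $\G\times\G$-module $k\D$ has a finite filtration whose factors are of the form $k(\Y\times\Y')$, where $\Y$ and $\Y'$ are block families.
\end{lemma}

\noindent{\bf Proof.} \ For a pair $(T,T')$, write $T^{(i)}=T$ if $i$ is odd, and $T^{(i)}=T'$ if $i$ is even. We set $e(-\infty)=-\infty$.

\vskip5pt

{\it Step 1: the label of a pair.} Let $(T,T')\in\D$. Put $c_0=-\infty$, and let $c_i$ be the least element of $T^{(i)}$ greater than $c_{i-1}$, as long as one exists. This gives $c_1<\cdots<c_t$ with $t\ge 0$. Put $c_{t+1}=+\infty$. Since $T$ and $T'$ are disjoint,
\begin{equation}\label{seq}
c_i\in T^{(i)} \ \ (1\le i\le t), \qquad T^{(i)}\cap[c_{i-1},c_i)=\emptyset \ \ (1\le i\le t+1).
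\end{equation}
Conversely, suppose that a pair in $\G\times\G$ satisfies (\ref{seq}) for some increasing sequence $(c_i)$. The intervals $[c_{i-1},c_i)$ cover $\Z$, so the pair lies in $\D$, and $(c_i)$ is its sequence.

For $3\le i\le t$, the closed set $T^{(i)}$ contains $c_{i-2}$ and $c_i$ but not $c_{i-1}$. Hence
\begin{equation}\label{apart}
c_i>e(c_{i-2}) \quad (2\le i\le t),
\end{equation}
the case $i=2$ being trivial.

We declare each index {\it fixed} or {\it loose}, working downwards. The index $t+1$ is fixed. An index $i\le t$ is loose if $i+1$ is fixed and $c_{i+1}\le e(c_i)$, and is fixed otherwise. Thus $0$ and $t$ are fixed, and both neighbours of a loose index are fixed. If $i$ and $i+1$ are both fixed, then $c_{i+1}>e(c_i)$.

For $1\le i\le t$, put $\lambda_i=c_i$ if $i$ is fixed, and $\lambda_i=+\infty$ if $i$ is loose. The {\it label} of $(T,T')$ is
$$\ell(T,T')=(-t,\lambda_t,\lambda_{t-1},\dots,\lambda_1).$$
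It forgets the exact position of $c_i$ for each loose $i$. We order labels lexicographically.

\vskip5pt

{\it Step 2: the filtration.} Let $(T,T')\le(S,S')$ in $\D$, and mark the data of $(S,S')$ with a tilde. We claim that $\ell(S,S')\le\ell(T,T')$.

Induction on $i$ shows that $\tilde t\ge t$ and $\tilde c_i\le c_i$ for $i\le t$. If $\tilde t>t$, the claim holds. Suppose that $\tilde t=t$, that $1\le i\le t$, and that $\tilde\lambda_j=\lambda_j$ for $i<j\le t$. If $i$ is loose for $(S,S')$, then $i+1$ is fixed for both pairs, and
$$c_{i+1}=\tilde c_{i+1}\le e(\tilde c_i)\le e(c_i).$$
So $i$ is loose for $(T,T')$ too. Thus either $\lambda_i=+\infty$, or $i$ is fixed for both pairs. In both cases $\tilde\lambda_i\le\lambda_i$, which proves the claim.

It follows that the pairs with label at most $\ell$ form an upward closed subset of $\D$. So $k\D$ has a finite filtration with factors $k\D_\ell$, where $\D_\ell$ is the set of pairs with label $\ell$.

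\vskip5pt

{\it Step 3: the set $\D_\ell$ is a product.} Fix a label $\ell$ that occurs. It determines $t$, the fixed indices, and $c_i$ for each fixed $i$. For loose $i$, let $b_i$ be the least integer with $e(b_i)\ge c_{i+1}$. By (\ref{apart}) and the definition of looseness, every pair in $\D_\ell$ satisfies
$$c_{i-1}<b_i\le c_i<c_{i+1}.$$

Define nonempty intervals $Z_i$ for $1\le i\le t+1$ and $B_i$ for $1\le i\le t$, depending only on $\ell$:
$$Z_i=\begin{cases}
[c_{i-1},b_i), & \text{if $i$ is loose},\\
[c_{i-1},c_i), & \text{if $i$ and $i-1$ are fixed},\\
\{c_i-1\}, & \text{if $i-1$ is loose};
\end{cases}$$
$$B_i=\begin{cases}
[b_i,c_{i+1}), & \text{if $i$ is loose},\\
[c_i,e(c_i)), & \text{if $i+1$ is loose and $c_{i+2}=e(c_i)+1$},\\
\{c_i\}, & \text{otherwise}.
\end{cases}$$
We claim that $\D_\ell$ consists of all $(T,T')\in\G\times\G$ such that
\begin{equation}\label{cell}
T^{(i)}\cap Z_i=\emptyset \ \ (1\le i\le t+1), \qquad T^{(i)}\cap B_i\ne\emptyset \ \ (1\le i\le t).
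\end{equation}
By (\ref{seq}), every pair in $\D_\ell$ satisfies (\ref{cell}).

Conversely, assume (\ref{cell}). We first show, by descending induction, that $c_i\in T^{(i)}$ for each fixed $i\in[1,t]$. Only the second case in the definition of $B_i$ needs an argument. There $i+2\le t$ is fixed, so $c_{i+2}\in T^{(i)}$ by induction. Also $c_{i+2}-1\notin T^{(i)}$, because $Z_{i+2}=\{c_{i+2}-1\}$. Every $p\in B_i$ other than $c_i$ satisfies $p<c_{i+2}\le e(p)$, so $p\notin T^{(i)}$ by (\ref{gap}). Hence $c_i\in T^{(i)}$.

For loose $i$, define $c_i$ to be the least element of $T^{(i)}\cap B_i$. Then $c_{i-1}<c_i<c_{i+1}$, and $T^{(i)}$ misses $[c_{i-1},c_i)$. The set $T^{(i+1)}$ contains $c_{i+1}$ but not $c_{i+1}-1$. By (\ref{gap}) it misses $B_i$, and in particular it misses $[c_i,c_{i+1})$. All the conditions in (\ref{seq}) now hold.

Finally, $e(c_i)\ge c_{i+1}$ at each index that $\ell$ declares loose. Whenever $\ell$ declares both $i$ and $i+1$ fixed, we have $c_{i+1}>e(c_i)$, since $\ell$ occurs. So the pair has label $\ell$, and the claim is proved.

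The conditions (\ref{cell}) with $i$ odd concern only $T$, and those with $i$ even concern only $T'$. Thus $\D_\ell=\Y\times\Y'$. Each factor has the form $\Y(Z;B_i,B_{i+2},\dots)$, where $Z$ is the union of the $Z_i$ of one parity.

\vskip5pt

{\it Step 4: admissibility.} In every case $B_i$ begins immediately after $Z_i$. For $1\le i\le t-1$, put $z=\max Z_i$, $y=\max B_i$ and $w=\min Z_{i+2}$. We show that one of the following holds:
$$(\alpha) \ \ w=y+1 \ \text{ and } \ w>e(z); \qquad\qquad (\beta) \ \ w>e(y).$$

If $i$ is loose, then $i+1$ is fixed, so $w=c_{i+1}=y+1$. Also $z=b_i-1$, and $e(z)<c_{i+1}$ by the choice of $b_i$. This is $(\alpha)$.

If $i$ and $i+1$ are fixed, then $y=c_i$ and $w=c_{i+1}>e(c_i)$. This is $(\beta)$.

If $i+1$ is loose, then $w=c_{i+2}-1\ge e(c_i)$ by (\ref{apart}). When the inequality is strict, $y=c_i$ and $(\beta)$ holds. When it is an equality, $y=w-1$ and $e(z)=e(c_i-1)<w$, so $(\alpha)$ holds.

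Now take the union of all the $Z_i$ of one parity and any selection of the $B_i$ of that parity. By $(\alpha)$ and $(\beta)$, any two successive elements $p<q$ of this union satisfy $q=p+1$ or $q>e(p)$. So the union is closed, and $\Y$ and $\Y'$ are block families. $\s$

\begin{example}\rm
Let $d=3$ and $a=2$, so that $e(p)=p+2$. For $T=\{2,5\}$ and $T'=\{1,4\}$ we get $(c_1,c_2,c_3)=(2,4,5)$, and only the index $2$ is loose. The pairs with this label form the product of
$$\Y\big((-\infty,1]\cup\{4\}; \ \{2,3\}, \ \{5\}\big) \quad\text{and}\quad \Y\big(\{2\}\cup[5,+\infty); \ \{3,4\}\big).$$
Recording $c_2=4$ exactly would give the condition $T'\cap(\{2,3\}\cup[5,+\infty))=\emptyset$. The set occurring here is not closed, so Theorem \ref{blocks} would not apply. This is the reason for allowing $c_2$ to move within a block.
\end{example}

\subsection{\bf Proof of Main Theorem} \ Let $M$ and $M'$ be as in $(ii)$. Put $\m''=\m\bullet\m'$ and $M''=M\bullet M'$, and use primes for the objects attached to $M'$ and $M''$. Since $M$ and $M'$ have the same type, they give the same function $e$ and, for each $n\ge a$, the same poset $\G$.

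We have $R''_p=R_p\otimes R'_p$. Intersections of such subspaces are computed factorwise, so
\begin{equation}\label{tensor}
R''_U=R_U\otimes R'_U, \qquad W''_j=W_j\otimes W'_j.
\end{equation}
By Lemma \ref{overlap}, $M$ and $M'$ satisfy the overlap condition. By (\ref{tensor}), so does $M''$.

\vskip5pt

We first prove that $C_{M''}(n)$ is acyclic for every $n\ge a$. Let $\Phi$ be the tensor product over $\G\times\G$ with the contravariant functor $(T,T')\mapsto R_T\otimes R'_{T'}$. Consider the complex of projective $\G\times\G$-modules with terms
$$\bigoplus_{U\subseteq[0,m], \ |U|=i}P_{(\overline U,\overline U)}$$
and the alternating differential. At $(T,T')$ it is the chain complex of all subsets of $T\cap T'$. Hence it is a projective resolution of $k\D$. By (\ref{tensor}), $\Phi$ sends it to $C_{M''}(n)$, so
$$H_i(C_{M''}(n))=L_i\Phi(k\D).$$

Let $\Y$ and $\Y'$ be block families. The external tensor product of projective resolutions of $k\Y$ and $k\Y'$ is a projective resolution of $k(\Y\times\Y')$. The K\"unneth formula gives
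$$L_i\Phi(k(\Y\times\Y'))\cong\bigoplus_{u+v=i}L_uF(k\Y)\otimes L_vF'(k\Y'),$$
which vanishes for $i>0$ by Theorem \ref{blocks}. Lemma \ref{partition} now implies that $L_i\Phi(k\D)=0$ for $i>0$. Thus $C_{M''}(n)$ is acyclic.

\vskip5pt

$(i)$ \ Apply the above to $J[-1]$ and $J'[-1]$, whose black product is $J''[-1]$. It shows that $J''[-1]$ satisfies the overlap condition, and that $C_{\m''}(n)$ is acyclic for all $n$. By Proposition \ref{criterion}$(i)$, $\K(J''[-1])$ is acyclic. (In internal degrees below the type, a Koszul complex has only its zeroth term.)

Splice this resolution with $0\to J''\to\m''\to\m''_0\to 0$. We obtain a finitely generated graded projective resolution of $\m''_0$ whose $i$-th term is generated in degree $\delta_1(i)$. So $\m''$ is $d$-Koszul.

\vskip5pt

$(ii)$ \ We now know that all $C_{\m''}(n)$ and $C_{M''}(n)$ are acyclic. By Proposition \ref{criterion}$(i)$, $\K(M'')$ is a resolution of $M''$. Its $i$-th term is finitely generated in degree $\delta_a(i)\in\Delta(i)$, so $M''$ is generalized $d$-Koszul.

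The resolutions $\K(M)$, $\K(M')$ and $\K(M'')$ are minimal. Hence $\Ext^i_\m(M,\m_0)=\operatorname{Hom}_{\m_0}(W_{\delta_a(i)},\m_0)$, and similarly for $M'$ and $M''$. The formula for $\Ext$ follows from (\ref{tensor}). $\s$

\subsection{\bf Proof of Corollary} \ A connected algebra $\m$ of finite global dimension $D$ is {\it AS-Gorenstein} if $\Ext^i_\m(k,\m)$ vanishes for $i\ne D$ and is one-dimensional for $i=D$. No growth condition is imposed.

Let $W_j\subseteq V^j$ be the spaces attached to the module $k$, which has type $1$, and put $\E^i(\m)=\Ext^i_\m(k,k)=W_{\delta_1(i)}^*$. We use two results of \cite{BM} on a connected $d$-Koszul algebra $\m$.

\vskip5pt

(a) (Proposition 3.1.) If $\delta_1(i+j)=\delta_1(i)+\delta_1(j)$, then the Yoneda product $\E^i(\m)\otimes\E^j(\m)\to\E^{i+j}(\m)$ is, up to sign, dual to the inclusion $W_{\delta_1(i+j)}\subseteq W_{\delta_1(i)}\otimes W_{\delta_1(j)}$. Otherwise it is zero.

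\vskip5pt

(b) (Theorem 1.2.) If $\m$ has finite global dimension $D$, then it is AS-Gorenstein if and only if $\E(\m)=\bigoplus_i\E^i(\m)$ is a Frobenius algebra. This means that $\E^D(\m)$ is one-dimensional and that all the pairings $\E^i(\m)\times\E^{D-i}(\m)\to\E^D(\m)$ are perfect.

\vskip5pt

By Main Theorem, $\m''=\m\bullet\m'$ is $d$-Koszul and $\E^i(\m'')=\E^i(\m)\otimes\E^i(\m')$. So $\m''$ has global dimension $D$, and $\E^D(\m'')$ is one-dimensional. By (a) and (\ref{tensor}), each pairing for $\m''$ is, up to sign, the tensor product of the pairings for $\m$ and $\m'$. These are perfect by (b), hence so is their tensor product. A second application of (b) shows that $\m''$ is AS-Gorenstein. $\s$

\begin{remark}\rm
The cubic Artin--Schelter regular algebras of dimension three are $3$-Koszul, with Betti numbers $1,2,2,1$ (see \cite{B}). Distributivity is established in \cite{KV} for those of type A. Corollary applies to any two cubic regular algebras: their black product is AS-Gorenstein of global dimension $3$, with Hilbert series $(1-4t+4t^3-t^4)^{-1}$.
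\end{remark}

\begin{thebibliography}{GMMZ}

\bibitem[BF]{BF} J. Backelin, R. Fr\"oberg, Koszul algebras, Veronese subrings and rings with linear resolutions, Rev. Roumaine Math. Pures Appl. 30 (1985), 85--97.

\bibitem[B]{B} R. Berger, Koszulity for nonquadratic algebras, J. Algebra 239 (2001), 705--734.

\bibitem[BDW]{BDW} R. Berger, M. Dubois-Violette, M. Wambst, Homogeneous algebras, J. Algebra 261 (2003), 172--185.

\bibitem[BM]{BM} R. Berger, N. Marconnet, Koszul and Gorenstein properties for homogeneous algebras, Algebr. Represent. Theory 9 (2006), 67--97; arXiv:math/0310070.

\bibitem[BYZ]{BYZ} N. Bian, Y. Ye, P. Zhang, Generalized $d$-Koszul modules, arXiv:1109.1765.

\bibitem[GMMZ]{GMMZ} E. L. Green, E. N. Marcos, R. Mart\'inez-Villa, P. Zhang, $D$-Koszul algebras, J. Pure Appl. Algebra 193 (2004), 141--162.

\bibitem[KV]{KV} B. Kriegk, M. Van den Bergh, Representations of non-commutative quantum groups, Proc. London Math. Soc. 110 (2015), 57--82; arXiv:1004.4210.

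\bibitem[M]{M} Yu. I. Manin, Some remarks on Koszul algebras and quantum groups, Ann. Inst. Fourier 37 (1987), 191--205.

\bibitem[PP]{PP} A. Polishchuk, L. Positselski, Quadratic Algebras, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem[V]{V} B. Vallette, Manin products, Koszul duality, Loday algebras and Deligne conjecture, J. Reine Angew. Math. 620 (2008), 105--164.

\end{thebibliography}

\end{document}
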